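# Functional properties of spaces of distributions having a specified analytic or ultradifferentiable wavefront set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dabrowski and Brouder determined the functional properties of the space of distributions whose smooth wavefront set lies in a closed cone $\Gamma$. We extend their theorem to every regularity class between $C^\infty$ and real analytic, quasianalytic or not, and to ultradistributions. The resulting space is always complete, nuclear and semi-Montel. Its strong dual is a nuclear ultrabornological space of analytic functionals, which we describe microlocally. The space is barrelled, and its dual is complete, exactly when $\Gamma$ is open or the ambient ultradistributions are of Roumieu type. Cones that are not closed are also treated. In particular, the distributions whose analytic wavefront set lies in an arbitrary cone form a complete nuclear Montel space.

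## 1. Introduction

The wavefront set replaces the spectrum condition when a quantum field is placed on a curved spacetime [19], and renormalization is then carried out in Hörmander's space $\mathcal D'_\Gamma$ [4]. On analytic spacetimes one also needs the analytic wavefront set. It enters the uniqueness theorem for Wick polynomials [12] and the proof of the Reeh–Schlieder property [21]. To work with limits, bounded families and pairings of such distributions, one wants a locally convex topology with known properties.

For the smooth wavefront set this is well understood. Dabrowski and Brouder [8] proved that $\mathcal D'_\Gamma$ is complete, nuclear and semi-Montel. They identified its strong dual and showed that it is nuclear and ultrabornological, but not sequentially complete unless $\Gamma$ is open. Dabrowski [7] computed the completion of the dual and the bornologification of $\mathcal D'_\Gamma$, and he extended the theory to arbitrary cones by means of a *dual wavefront set*. Brouder, Dang and Hélein [3] proved that pull-backs are continuous. Finite regularity, measured in a Sobolev space or another Banach space, is studied in [17, 18].

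These works use multiplication by cutoff functions, which destroys analytic regularity. The difficulty is visible even for $\Gamma=\emptyset$. That the real analytic functions form a bornological space is a theorem of Martineau [14], and the corresponding result for quasianalytic Roumieu classes is proved by Debrouwere and Vindas [9]. To our knowledge, the case of a general cone has not been treated.

We allow two choices, both made precise in section 2.

- The *ambient space* $\mathcal D'_*(\Omega)$ is $\mathcal D'(\Omega)$ or a space of ultradistributions of Beurling or Roumieu type. Ordinary distributions count as Beurling type.
- The *regularity class* $\mathcal R$ may be the smooth class, the analytic class, or a Gevrey, Denjoy–Carleman or Braun–Meise–Taylor class between them. Neither non-quasianalyticity nor moderate growth is assumed.

The open set $\Omega\subset\mathbb R^n$ is arbitrary. For a cone $\Gamma$ we put $\Lambda=\{(x;\xi):(x;-\xi)\notin\Gamma\}$, and for closed $\Gamma$ we define
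$$\mathcal D'_{\Gamma,\mathcal R}=\{u\in\mathcal D'_*(\Omega):\mathrm{WF}_{\mathcal R}(u)\subset\Gamma\},\qquad
\mathcal E'_{\Lambda,\mathcal R}=\{v\in\mathcal E'_{\mathcal R}(\Omega):\mathrm{WF}_*(v)\subset\Lambda\}.$$
Here $\mathcal E'_{\mathcal R}(\Omega)$ consists of the analytic functionals that act on functions of class $\mathcal R$, and $\mathrm{WF}_*$ is the wavefront set relative to the class of the test functions $\mathcal D_*$.

**Theorem 1.** *Let $\Gamma$ be closed. With its normal topology, $\mathcal D'_{\Gamma,\mathcal R}$ is a complete, nuclear, semi-Montel and semi-reflexive Mackey space in which the polynomials are dense. Its strong dual is $\mathcal E'_{\Lambda,\mathcal R}$. This dual is nuclear, barrelled and ultrabornological, and it contains $\mathcal D_*(\Omega)$ as a dense subspace.*

For ordinary distributions and the smooth class, the spaces and topologies are those of [8]. For ordinary distributions and the analytic class, the dual consists of the compactly supported hyperfunctions whose *smooth* wavefront set lies in $\Lambda$.

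The next result shows that the incompleteness discovered in [8] is caused by the ambient space and does not depend on the regularity class.

**Theorem 2.** *For a closed cone $\Gamma$, the following are equivalent:*

1. *$\Gamma$ is open, or $\mathcal D'_*$ is of Roumieu type;*
2. *$\mathcal D'_{\Gamma,\mathcal R}$ is bornological;*
3. *$\mathcal D'_{\Gamma,\mathcal R}$ is barrelled;*
4. *$\mathcal E'_{\Lambda,\mathcal R}$ is complete;*
5. *$\mathcal E'_{\Lambda,\mathcal R}$ is sequentially complete.*

For arbitrary cones we use the analogue $\mathrm{DWF}_{\mathcal R}$ of Dabrowski's dual wavefront set, whose closure is $\mathrm{WF}_{\mathcal R}$. The case of ordinary distributions and the smooth class in the next theorem is due to him [7].

**Theorem 3.** *Let $\Gamma$ be any cone. With its fine topology, the space $\{u\in\mathcal D'_*(\Omega):\mathrm{DWF}_{\mathcal R}(u)\subset\Gamma\}$ is complete, nuclear and ultrabornological, hence Montel. Its strong dual is $\{v\in\mathcal E'_{\mathcal R}(\Omega):\mathrm{DWF}_*(v)\subset\Lambda\}$ and has the same properties. For closed $\Gamma$, these two spaces are the bornologification of $\mathcal D'_{\Gamma,\mathcal R}$ and the completion of $\mathcal E'_{\Lambda,\mathcal R}$. For Roumieu classes, including the analytic class, $\mathrm{DWF}_{\mathcal R}=\mathrm{WF}_{\mathcal R}$.*

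The practical tests of [8] remain valid.

**Proposition 4.** *Let $\Gamma$ be closed. A subset of $\mathcal D'_{\Gamma,\mathcal R}$ is bounded if and only if every $v\in\mathcal E'_{\Lambda,\mathcal R}$ is bounded on it. Closed bounded sets are compact and metrizable. A sequence $u_j$ converges as soon as $\langle u_j,v\rangle$ converges for every $v\in\mathcal E'_{\Lambda,\mathcal R}$. It also converges if it is bounded and converges weakly in $\mathcal D'_*(\Omega)$.*

The main step is Theorem 13, which estimates any seminorm that is bounded on bounded sets by its values on Gaussian wave packets centred in one compact set. Its proof replaces partitions of unity by a Mittag-Leffler construction in phase space.

Section 2 defines the spaces and compares them with Hörmander's. Section 3 proves the main estimate. The dual is computed in section 4 and nuclearity is proved in section 5. Section 6 completes the proofs and treats analytic manifolds.

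## 2. The space $\mathcal D'_{\Gamma,\mathcal R}$

In this section we describe wavefront sets by wave packets and introduce two topologies.

Functions are complex valued and $\hat u(\eta)=\langle u,e^{-i\eta\cdot x}\rangle$. We write $\mathcal O(W)$ for the Fréchet space of holomorphic functions on an open set $W\subset\mathbb C^n$, and $\mathbb B$ for the closed unit ball of $\mathbb R^n$. A cone is identified with a subset of $\Omega\times S^{n-1}\subset\Omega\times\mathbb B$. The positive constants $C,c$ may change from line to line. A seminorm is called *bounded* if it is bounded on every bounded set.

### 2.1 Regularity classes and ambient spaces

**Definition 5.** Let $\mathcal R$ be a set of nonincreasing functions $a:[0,\infty)\to[0,\infty)$, called *rates*. Let $\mathcal H$ be the set of its *multipliers*, that is, the nondecreasing $h\ge0$ such that $ha$ is bounded for every rate $a$. We call $\mathcal R$ a *regularity class* if:

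- (R1) $e^{-ct}$ is a rate for every $c>0$;
- (R2) for every rate $a$, the function $(1+t)a(t/2)$ is dominated by a rate;
- (R3) a nonincreasing $a\ge0$ is a rate whenever $ha$ is bounded for all $h\in\mathcal H$.

Multipliers are therefore subexponential, and $\mathcal H$ is stable under sums and under $h\mapsto(1+t)h(2t)$.

The standard examples come from the families
$$E_r(t)=\sup_{N\ge0}(rt/L_N)^N\qquad\text{or}\qquad E_r(t)=e^{r\sigma(t)},\qquad r>0.$$
As in [13, §8.4], $L$ is nondecreasing, with $L_0=1$, $N\le L_N$ and $L_{N+1}\le CL_N$. The function $\sigma\geq 0$ is nondecreasing, with $\sigma(2t)=O(\sigma(t))$, $\log t=o(\sigma(t))$ and $\sigma(t)=O(t)$.

The *Roumieu class* consists of the $a$ that are $O(1/E_r)$ for some $r$. We denote it by $\mathcal R_L$ in the first case; the choice $L_N=N+1$ gives the analytic class. The *Beurling class* consists of the $a$ that are $O(1/E_r)$ for all $r$. Here we require $L_N/N\to\infty$ or $\sigma(t)=o(t)$, and we also admit $\sigma(t)=\log(1+t)$, which gives the smooth class.

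Conditions (R1) and (R2) are elementary; for $L$ one uses $E_1(t)\le e^t$ and $tE_1(t)\le E_1(Ct)$. Condition (R3) is clear for Beurling classes, since the $E_r$ are then multipliers.

**Lemma 6.** *(a) A Roumieu class satisfies (R3). For any sequence $h_j$ of its multipliers there are a multiplier $h$ and constants $C_j$ with $h_j\le C_jh$.*

*(b) Every multiplier of a Beurling class is $O(E_r)$ for some $r$.*

*Proof.* (a) The multipliers are the $h$ that are $O(E_r)$ for all $r$. If $a$ is not a rate, choose $t_k\uparrow\infty$ with $a(t_k)E_{1/k}(t_k)\ge k$. Then $h(t)=\max_{t_k\le t}E_{1/k}(t_k)$, taken to be $0$ for $t<t_1$, is a multiplier and $ha$ is unbounded. For the second statement, choose $C_j$ with $h_j\le C_jE_{1/j}$ and put $h=\sup_jh_j/C_j$.

(b) Otherwise choose $t_k\uparrow\infty$ with $h(t_k)\ge kE_k(t_k)$. Then $a(t)=\sup_{t_k\ge t}1/E_k(t_k)$ is a rate and $ha$ is unbounded. ∎

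The ambient space $\mathcal D'_*$ is one of the Braun–Meise–Taylor spaces $\mathcal D'_{(\omega)}$ (Beurling type) or $\mathcal D'_{\{\omega\}}$ (Roumieu type). The continuous weight $\omega$ satisfies the conditions imposed on $\sigma$; in addition $\omega(e^t)$ is convex and $\int_1^\infty\omega(t)t^{-2}dt<\infty$. We also admit $\mathcal D'$, as the Beurling case $\omega=\log(1+t)$.

Let $\mathcal R_*$ be the class of the same type defined by $e^{r\omega}$, and let $\mathcal G$ be its set of multipliers. By Lemma 6 and its proof, $\mathcal G$ is stable under products. We use the following facts [2, §§3–7].

- (A1) The strong dual $\mathcal D'_*(\Omega)$ is complete, nuclear and bornological, and $\mathcal D_*(\Omega)$ has partitions of unity.
- (A2) For $A$ bounded in $\mathcal D'_*(\Omega)$ and $\chi\in\mathcal D_*(\Omega)$, there is $g\in\mathcal G$ with $|\widehat{\chi u}(\eta)|\le g(|\eta|)$ for $u\in A$. For every $g\in\mathcal G$, the function $g(|\eta|)\hat\varphi(\eta)$ is uniformly bounded when $\varphi$ runs over a bounded subset of $\mathcal D_*(\Omega)$.
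- (A3) If $W$ is a complex neighbourhood of $\operatorname{supp}\chi$, then $f\mapsto\chi f$ is continuous from $\mathcal O(W)$ to $\mathcal D_*(\Omega)$.

The letter $p$ always denotes a continuous seminorm on $\mathcal D'_*(\Omega)$. By (A1), every bounded seminorm on this space is of that kind. A *cutoff* for a compact set $K\subset\Omega$ is a function $\chi\in\mathcal D_*(\Omega)$ equal to $1$ near $K$.

### 2.2 Wave packets

We use a version of the FBI, or wave packet, transform [6, 20]. For $z=(x,\xi)\in\mathbb R^{2n}$, put
$$\lambda=\max(1,|\xi|),\qquad\dot z=(x,\xi/\lambda),\qquad\psi_z(y)=e^{i\xi\cdot(y-x)-\lambda(y-x)^2/2}.$$
For compactly supported $v$, put $Tv(x,\xi)=\langle v,\psi_{(x,-\xi)}\rangle$. We write $Z_K=K\times\mathbb R^n$.

Direct computation gives $|\hat\psi_z(\eta)|=(2\pi/\lambda)^{n/2}e^{-|\eta-\xi|^2/2\lambda}$, whose integral is $(2\pi)^n$. For each $\delta>0$ we have
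$$|\psi_z(s+it)|\le e^{\lambda(3|t|-|s-x|^2)/2}\qquad(|t|\le1),\tag{1}$$
$$|\hat\psi_z(\eta)|\le Ce^{-c(\lambda+|\eta|)}\qquad(|\eta-\xi|\ge\delta\lambda).\tag{2}$$
By (2), (A2) and Parseval's formula, for $A$ bounded in $\mathcal D'_*(\Omega)$,
$$\sup_{u\in A}|T(\chi u)|\le g(\lambda)\ \text{ for some }g\in\mathcal G,\qquad\sup_zg(\lambda)p(\psi_z)<\infty\ \text{ for all }g\in\mathcal G\text{ and all }p.\tag{3}$$
By (1) and (A3), for every $\chi\in\mathcal D_*(\Omega)$ and $\delta>0$ there is $p$ such that
$$|T(\chi u)(z)|\le p(u)\,e^{-\lambda D^2/4}\qquad\text{if }D=\operatorname{dist}(x,\operatorname{supp}\chi)\ge\delta.\tag{4}$$

If $\chi$ is a cutoff for $K$ and $z,z_1\in Z_K$, a Gaussian integration gives
$$|T(\chi\psi_{z_1})(z)|=\Big(\frac{2\pi}{\lambda+\lambda_1}\Big)^{n/2}\exp\Big(-\frac{\lambda\lambda_1|x-x_1|^2+|\xi-\xi_1|^2}{2(\lambda+\lambda_1)}\Big)+O(e^{-c(\lambda+\lambda_1)}).\tag{5}$$
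Call $z$ and $z_1$ *$\delta$-close* if $|\dot z-\dot z_1|<\delta$ and $\lambda/2\le\lambda_1\le2\lambda$. We have $|\lambda-\lambda_1|\le|\xi-\xi_1|$ and $\lambda|\xi/\lambda-\xi_1/\lambda_1|\le2|\xi-\xi_1|$. Hence (5) is always bounded, and
$$|T(\chi\psi_{z_1})(z)|\le Ce^{-c(\lambda+\lambda_1)}\qquad\text{unless }z,z_1\text{ are }\delta\text{-close}.\tag{6}$$

The following inversion formula is a wave packet counterpart of Hörmander's decomposition [13, Theorem 8.4.11]. Put $\ell=2n+2$.

**Lemma 7.** *There is a positive measure $\rho$ on $\mathbb R^n$, with $\int\lambda^{-\ell}d\rho<\infty$, such that the operator*
$$Sf=\int f(z)\psi_z\,dm(z),\qquad dm=dx\,d\rho(\xi),$$
*satisfies $S(Tv)=v$ in $\mathcal D'_*(\mathbb R^n)$ for every compactly supported $v\in\mathcal D'_*(\mathbb R^n)$.*

*Proof.* Let $b_t$ be a Brownian motion in $\mathbb R^n$ started at $0$. Let $\tau$ be the minimum of $1/2$ and its exit time from the unit ball, and put $\xi=b_\tau/(2\tau)$. Then $\lambda=1/(2\tau)$. Optional stopping gives, for every $\eta$,
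$$1=\mathbb E\,e^{2\eta\cdot b_\tau-2\tau|\eta|^2}=\mathbb E\,e^{(|\xi|^2-|\eta-\xi|^2)/\lambda}.$$
Let $\rho$ be the law of $\xi$ multiplied by $(\lambda/2\pi)^ne^{|\xi|^2/\lambda}$. The identity becomes $\int|\hat\psi_{(0,\xi)}(\eta)|^2d\rho(\xi)=1$.

For $k\ge1$, Lévy's inequality gives
$$\mathbb P(|\xi|\ge k)\le2\,\mathbb P(|b_{1/(2k)}|\ge1)\le Ck^{n/2}e^{-k}.$$
Thus $\rho\{k\le\lambda\le k+1\}\le Ck^{3n/2}$, and $\lambda^{-\ell}$ is integrable.

Finally, $Tv(\cdot,\xi)=v*\psi_{(0,\xi)}$. Parseval's formula in $x$, followed by integration in $\xi$, gives $\int Tv\,\overline{T\varphi}\,dm=\langle v,\bar\varphi\rangle$ for test functions $\varphi$. The integrals converge absolutely by (A2), (3) and (4). ∎

For an open set $U\subset\mathbb R^n$, put $d_U(x)=\min(1,\operatorname{dist}(x,\mathbb R^n\setminus U))$ and
$$\widetilde U=\{s+it\in\mathbb C^n:48|t|<d_U(s)^2\}.$$
This is a complex neighbourhood of $U$, and a holomorphic function on it is determined by its values on $U$.

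**Lemma 8.** *For every compact $Q\subset\widetilde U$ there is $c>0$ such that*
$$e^{-\lambda d_U(x)^2/16}\sup_Q|\psi_z|\le e^{-c\lambda(1+|x|^2)}.\tag{7}$$
*Consequently, for $g\in\mathcal G$, the functions $Sf$ with $f$ Borel and $|f|\le g(\lambda)e^{-\lambda d_U(x)^2/16}$ form a bounded subset of $\mathcal O(\widetilde U)$.*

*Proof.* We have $d_U(s)^2\le2d_U(x)^2+2|s-x|^2$. By (1), the logarithm of $e^{-\lambda d_U(x)^2/16}|\psi_z(s+it)|$ is at most
$$\tfrac\lambda2\big(3|t|-\tfrac1{16}d_U(s)^2-\tfrac78|s-x|^2\big).$$
On $Q$, the quantity $3|t|-d_U(s)^2/16$ has a negative maximum and $s$ is bounded. ∎

### 2.3 Wavefront sets and the normal topology

Let $f$ be a function on $Z_K$ and $h$ a multiplier. Denote by $\Sigma_h(f)$ the set of limits of sequences $\dot z_j$ along which $h(\lambda)|f|\to\infty$. This set is closed, and $h(\lambda)f$ is bounded when $\dot z$ stays in a compact set disjoint from it. Put
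$$\Sigma_{\mathcal H}(f)=\bigcup_{h\in\mathcal H}\Sigma_h(f).$$
For a Roumieu class this union is closed: by Lemma 6(a), any sequence in it lies in a single $\Sigma_h(f)$.

We define $\mathrm{DWF}_{\mathcal R}(u)$ as the union, over compact $K\subset\Omega$, of the sets $\Sigma_{\mathcal H}(T(\chi u)|_{Z_K})$, where $\chi$ is a cutoff for $K$. By (4) the choice of cutoff does not matter. We define $\mathrm{WF}_{\mathcal R}(u)$ as its closure, so the two sets coincide for Roumieu classes. By (R3), a point lies outside $\mathrm{WF}_{\mathcal R}(u)$ exactly when $|T(\chi u)|\le a(\lambda)$ near it, for some rate $a$.

For any cone $\Gamma$, put
$$X=X(\Omega)=\{u\in\mathcal D'_*(\Omega):\mathrm{DWF}_{\mathcal R}(u)\subset\Gamma\}.$$
If $\Gamma$ is closed, then $X=\mathcal D'_{\Gamma,\mathcal R}$. In that case the *normal topology* is defined by the seminorms $p$ and
$$\|u\|_{h,V,\chi}=\sup_{\dot z\in V}h(\lambda)|T(\chi u)(z)|.$$
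Here $h\in\mathcal H$, the compact set $V\subset\Omega\times\mathbb B$ is disjoint from $\Gamma$, and $\chi$ is a cutoff for the projection of $V$. Changing $\chi$ changes this seminorm by at most a seminorm $p$.

Recall Hörmander's definition [13, Definition 8.4.3]. The point $(x_0,\theta_0)$ lies outside $\mathrm{WF}_L(u)$ if there is a bounded sequence $u_N\in\mathcal E'$, equal to $u$ on a fixed neighbourhood of $x_0$, such that
$$|\hat u_N(\eta)|\le C(CL_N/|\eta|)^N\tag{8}$$
in a fixed conic neighbourhood of $\theta_0$. Descriptions of such wavefront sets by the FBI transform are known [1, 5, 10]. We give a proof because we need uniform estimates.

**Proposition 9.** *Let $\Gamma$ be closed.*

*(a) If $\mathcal R=\mathcal R_*$, then $\mathrm{WF}_{\mathcal R}$ is the usual wavefront set of $\mathcal D'_*$. The normal topology is defined by the seminorms $p$ and $\sup_{\eta\in W}h(|\eta|)|\widehat{\phi u}(\eta)|$, where $h\in\mathcal G$, $\phi\in\mathcal D_*(\Omega)$, and $W$ is a closed cone with $(\operatorname{supp}\phi\times W)\cap\Gamma=\emptyset$. For $\mathcal D'$ this is the normal topology of [8].*

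*(b) If $\mathcal D'_*=\mathcal D'$ and $\mathcal R=\mathcal R_L$, then $\mathrm{WF}_{\mathcal R}=\mathrm{WF}_L$. A set is bounded in $X$ if and only if it is bounded in $\mathcal D'(\Omega)$ and Hörmander's condition holds uniformly on it at each point outside $\Gamma$.*

*Proof.* Fix $(x_0,\theta_0)$ and let $u$ run over a bounded set $A\subset\mathcal D'_*(\Omega)$.

Suppose that $v$ runs over a bounded set with fixed compact support, and that $v=u$ on a fixed neighbourhood of $x_0$. Let $W$ be a conic neighbourhood of $\theta_0$. Apply (4) to $\chi u-v$ and (2) to $v$. For $\dot z$ near $(x_0,\theta_0)$ this gives
$$|T(\chi u)(z)|\le\sup_{\eta\in W,\ |\eta|\ge\lambda/2}|\hat v(\eta)|+Ce^{-c\lambda}.\tag{9}$$

Conversely, let $V=\overline U\times\Theta$ be a compact neighbourhood of $(x_0,\theta_0)$, with $U$ an open ball around $x_0$. Put
$$a_u(t)=\sup\{|T(\chi u)(z)|:\dot z\in V,\ \lambda\ge t\}.$$
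On $U$ we have $u=u'+u''$, where $u'=S(1_{x\in U}T(\chi u))$ and $u''=S(1_{x\notin U}T(\chi u))$. By Lemma 8, $u''$ is bounded in $\mathcal O(\widetilde U)$.

The Fourier transform of $u'$ is $\int_{x\in U}T(\chi u)\hat\psi_z\,dm$. By (2) and (3), it is dominated everywhere by an element of $\mathcal G$. For $|\eta|\ge2$ in a conic neighbourhood of $\theta_0$, it is at most $C|\eta|^\ell a_u(|\eta|/2)+Ce^{-c|\eta|}$.

Let $\phi\in\mathcal D_*(U)$, and split the integral $\int\hat\phi(\zeta)\widehat{u'}(\eta-\zeta)d\zeta$ at $|\zeta|=\delta|\eta|$. For $|\eta|\ge4$ in a smaller cone and some $g\in\mathcal G$, we obtain
$$|\widehat{\phi u}(\eta)|\le C\|\hat\phi\|_1|\eta|^\ell a_u(|\eta|/4)+C\|\hat\phi\|_1e^{-c|\eta|}+\int_{|\zeta|\ge\delta|\eta|}|\hat\phi(\zeta)|g(|\zeta|)\,d\zeta+|\widehat{\phi u''}(\eta)|.\tag{10}$$
The constant in the first term does not depend on $A$.

For (a), take $v=\phi u$ in (9), with $\phi=1$ near $x_0$. Multiply (9) by $h(\lambda)$ and (10) by $h(|\eta|)$, where $h\in\mathcal G$. In each inequality, the first term on the right is controlled by a seminorm of the other family. The remaining terms estimate expressions that are linear in $u$, and they are uniformly bounded on $A$ by (A2) and (A3). These expressions therefore contribute a seminorm $p$. A finite covering and a partition of unity complete the argument.

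For (b), apply (9) with $v=u_N$ and take the infimum over $N$. This shows that (8) implies decay at a rate in $\mathcal R_L$.

Conversely, suppose that $\sup_Aa_u$ is a rate. There are functions $\phi_N$, supported in a fixed compact subset of $U$ and equal to $1$ on a fixed neighbourhood of $x_0$, such that
$$|\partial^{\alpha+\beta}\phi_N|\le C_\alpha(CN)^{|\beta|}\qquad(|\beta|\le N).$$
They are obtained by convolving the cutoffs of [13, Theorem 1.4.2] with a fixed mollifier. For every $k$ they satisfy
$$|\hat\phi_N(\zeta)|\le C_k(1+|\zeta|)^{-k}\min\big(1,(CN/|\zeta|)^N\big).$$
Cauchy's estimates give $|\widehat{\phi_Nu''}(\eta)|\le C(CN/|\eta|)^N$. Since $N\le L_N$, inequality (10) yields (8) for $u_N=\phi_Nu$, uniformly on $A$. ∎

### 2.4 The fine topology

Let $\Gamma$ again be an arbitrary cone. We consider two kinds of nonnegative functions on $Z_K$.

- A *profile* is a function $F$ with $F\le g(\lambda)$ for some $g\in\mathcal G$ and $\Sigma_{\mathcal H}(F)\subset\Gamma$.
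- A *weight* is a function $w$ with $w\le h(\lambda)$ for some $h\in\mathcal H$ and $\Sigma_{\mathcal G}(w)\cap\Gamma=\emptyset$. It is *strict* if the closure of $\Sigma_{\mathcal G}(w)$ is also disjoint from $\Gamma$.

These properties are preserved by multiplication by $\lambda$ and by extension by zero to a larger compact set. An ultradistribution $u$ belongs to $X$ exactly when $|T(\chi u)|$ is a profile on every $Z_K$.

**Lemma 10.** *(a) If $w$ is a weight, $F$ is a profile and $\chi$ is a cutoff for $K$, then $wF$ and $w(z)F(z_1)T(\chi\psi_{z_1})(z)$ are bounded.*

*(b) If $w\ge0$ and $wF$ is bounded for every profile $F$, then $w$ is a weight.*

*(c) If $0\le F\le g(\lambda)$ with $g\in\mathcal G$, and $wF$ is bounded for every weight $w$, then $F$ is a profile.*

*Proof.* (a) Let $F\le g(\lambda)$ and $w\le h(\lambda)$. Cover $K\times\mathbb B$ by finitely many open sets over each of which $g(2\lambda)w$ or $h(2\lambda)F$ is bounded. If $\delta$ is a Lebesgue number of this cover, then $w(z)F(z_1)$ is bounded on $\delta$-close pairs. For the other pairs use (6).

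(b) For every rate $a$, the function $a(\lambda)$ is a profile. Hence $h(t)=\sup_{\lambda\le t}w$ is a multiplier. Suppose that $\dot z_j\to P\in\Gamma$ and $g(\lambda_j)w(z_j)\to\infty$ for some $g\in\mathcal G$. Let $F$ equal $g(\lambda)$ at the points $z_j$ and $0$ elsewhere. Then $\Sigma_{\mathcal H}(F)\subset\{P\}$, so $F$ is a profile, and $wF$ is unbounded. This is a contradiction.

(c) Repeat the last argument with $\mathcal G$ replaced by $\mathcal H$ and $\Gamma$ by its complement. ∎

The *fine topology* is defined by the seminorms $p$ and
$$\|u\|_{w,\chi}=\sup_{Z_K}w\,|T(\chi u)|,$$
where $w$ is a weight on $Z_K$ and $\chi$ is a cutoff for $K$. We write $X^b$ for $X$ with this topology. For closed $\Gamma$ it is finer than the normal topology, because $h(\lambda)1_{\dot z\in V}$ is a weight.

Each defining seminorm involves only a compact subset of $\Omega$. A set is therefore bounded if its restriction to every $U\Subset\Omega$ is bounded in $X(U)$.

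**Proposition 11.** *The following statements hold for the fine topology and, if $\Gamma$ is closed, for the normal topology.*

*(a) A set $A$ is bounded if and only if it is bounded in $\mathcal D'_*(\Omega)$ and $\sup_{u\in A}|T(\chi u)|$ is a profile on every $Z_K$.*

*(b) $X$ is complete.*

*(c) If $F$ is a profile on $Z_K$, then $\{F(z)\psi_z:z\in Z_K\}$ is bounded in $X$.*

*(d) For every complex neighbourhood $W$ of $\Omega$, restriction maps $\mathcal O(W)$ continuously into $X$.*

*Proof.* For the fine topology, (a) follows from (3) and Lemma 10(a),(c). For the normal topology it follows from (3) and the definitions. Statement (c) follows from (3) and Lemma 10(a).

The defining seminorms extend to lower semicontinuous functions $\mathcal D'_*(\Omega)\to[0,\infty]$, and $X$ is the set on which all of them are finite. A Cauchy net in $X$ has a limit in $\mathcal D'_*(\Omega)$. By lower semicontinuity, the limit belongs to $X$ and the net converges to it in every seminorm. This proves (b).

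By Proposition 9(b) for the analytic class, a real analytic $f$ satisfies $T(\chi f)=O(e^{-c\lambda})$ on $Z_K$. The seminorms are thus finite and lower semicontinuous on the Fréchet space $\mathcal O(W)$, so they are continuous. This proves (d). ∎

In particular $z\mapsto\psi_z$ is continuous into $X^b$. Suppose that $\nu$ is a finite positive measure, $f$ is Borel, and $f(z)\psi_z$ stays in a closed bounded absolutely convex set $B$. By completeness, $\int f\psi_z\,d\nu$ exists in $X^b$ and belongs to $\|\nu\|B$. We use this remark without further comment.

## 3. Bornological properties

Our aim is to show that every bounded seminorm on $X$ is continuous for the fine topology. We first write the elements of $X$ as superpositions of wave packets, up to a remainder that is holomorphic on the fixed set $\widetilde\Omega$.

### 3.1 A decomposition in phase space

Let $\Omega_1\Subset\Omega_2\Subset\cdots$ be open sets exhausting $\Omega$. Put $\Omega_0=\emptyset$ and $Y_k=(\Omega_k\setminus\Omega_{k-1})\times\mathbb R^n$. The sets $\widetilde\Omega_k$ increase to $\widetilde\Omega$.

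Choose $\chi_k\in\mathcal D_*(\Omega)$ equal to $1$ on the ball of radius $d_\Omega(x)/2$ around every $x\in\overline{\Omega_k}$. Define $T^\Omega u=T(\chi_ku)$ on $Y_k$.

**Lemma 12.** *Let $A\subset X$ be bounded and put $F=\sup_{u\in A}|T^\Omega u|$. There is a Borel set $Y\subset\bigcup_{k\ge2}Y_k$ with the following properties.*

*(a) We have $\int_Y\lambda^{-\ell}dm<\infty$, and $B=\{\lambda^{\ell+1}F(z)\psi_z:z\in Y\}$ is bounded both in $X$ and in $\mathcal O(\widetilde\Omega_1)$.*

*(b) For each $R\ge1$ and $u\in A$,*
$$u=S(1_{Y_1}T^\Omega u)+S(1_{Y\cap\{\lambda>R\}}T^\Omega u)+f_R(u),\tag{11}$$
*where $\{f_R(u):u\in A\}$ is a bounded subset of $\mathcal O(\widetilde\Omega)$.*

*Proof.* On each $Y_k$, the Borel function $F$ is subexponential in $\lambda$. Choose $R_k$ so large that
$$\lambda^{\ell+1}F\le e^{\lambda/k}\ \text{ on }Y_k\cap\{\lambda>R_k\},\qquad\int_{Y_k\cap\{\lambda>R_k\}}\lambda^{-\ell}dm\le2^{-k}.$$
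Put $Y=\bigcup_{k\ge2}(Y_k\cap\{\lambda>R_k\})$.

Fix $N$ and a compact set $Q\subset\widetilde\Omega_N$. By (7), $\sup_Q|\psi_z|\le e^{-c\lambda}$ for $x\notin\Omega_N$. Consider the elements of $B$ that come from indices $k>N$. Those with $k\ge1/c$ are bounded by $1$ on $Q$. The finitely many remaining indices also give a uniform bound, since $F$ is subexponential on each $Y_k$.

This part of $B$ is therefore bounded in $\mathcal O(\widetilde\Omega_N)$, hence in $X(\Omega_N)$. The part with $k\le N$ is bounded in $X$ by Proposition 11(c). Since $N$ is arbitrary, (a) follows.

The two integrals in (11) now exist in $X^b$, and we define $f_R(u)$ by that equation. On $\Omega_N$ we have $u=S(T(\chi_Nu))$, and hence
$$f_R(u)=SH-S\big(1_{Y\cap\{\lambda>R,\ x\notin\Omega_N\}}T^\Omega u\big),\qquad
H=T(\chi_Nu)-1_{Y_1\cup(Y\cap\{\lambda>R,\ x\in\Omega_N\})}T^\Omega u.$$
The subtracted integral is bounded in $\mathcal O(\widetilde\Omega_N)$ by what we have just proved.

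For $x\notin\Omega_N$, we have $H=T(\chi_Nu)$. On $Y_k$ with $k\le N$, we have $H=T((\chi_N-\chi_k)u)$ as soon as $\lambda>\max(R,R_2,\dots,R_N)$. By (4) and the choice of the cutoffs, this is $O(e^{-\lambda d_\Omega(x)^2/16})$. Since $d_{\Omega_N}\le d_\Omega$, there is $g\in\mathcal G$, independent of $u\in A$, with
$$|H|\le g(\lambda)e^{-\lambda d_{\Omega_N}(x)^2/16}\quad\text{on }\mathbb R^{2n}.$$
By Lemma 8, the functions $f_R(u)$ extend to a bounded subset of $\mathcal O(\widetilde\Omega_N)$. The extensions for different $N$ agree, which proves (b). ∎

### 3.2 Bounded seminorms

**Theorem 13.** *Let $q$ be a bounded seminorm on $X$. Then $z\mapsto q(\psi_z)$ is a continuous weight on every $Z_K$. There are a compact set $K\subset\Omega$, a cutoff $\chi$ for $K$ and a seminorm $p$ such that*
$$q(u)\le p(u)+\int_{Z_K}q(\psi_z)\,|T(\chi u)(z)|\,dm(z)\qquad(u\in X).\tag{12}$$

*Proof.* The restriction of $q$ to the Fréchet space $\mathcal O(\widetilde\Omega)$ is bounded, hence continuous. In particular $q(\psi_z)$ is continuous in $z$. It is a weight by Proposition 11(c) and Lemma 10(b).

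Choose a compact set $Q\subset\widetilde\Omega$ and a constant $C$ with $q(f)\le C\sup_Q|f|$ for $f\in\mathcal O(\widetilde\Omega)$. Choose the exhaustion so that $Q\subset\widetilde\Omega_1$, and put $K=\overline{\Omega_1}$ and $\chi=\chi_1$. These choices depend only on $q$.

Apply Lemma 12 to $A=\{u\}$, and write (11) as $u=u_0+t_R+f_R$. By part (a) of that lemma, the family $Rt_R$ is bounded in $X$ and in $\mathcal O(\widetilde\Omega_1)$. Thus $q(t_R)\to0$ and $\sup_Q|t_R|\to0$ as $R\to\infty$.

On $\Omega_1$, and therefore on $\widetilde\Omega_1$, Lemma 7 gives $t_R+f_R=S(1_{x\notin\Omega_1}T(\chi u))$. We let $R\to\infty$ in
$$q(u)\le q(u_0)+q(t_R)+C\sup_Q|f_R|$$
and use (7). The result is
$$q(u)\le q(u_0)+C\int e^{-c\lambda(1+|x|^2)}|T(\chi u)|\,dm.$$
By (3), the last term is a seminorm $p(u)$.

It remains to estimate $u_0=S(1_{Y_1}T(\chi u))$. Its part with $\lambda\le R$ is an integral in $\mathcal O(\widetilde\Omega)$, where $q$ is continuous. The value of $q$ on this part is therefore at most the integral in (12). By Proposition 11(c), applied to the profile $\lambda^{\ell+1}|T(\chi u)|$, the part with $\lambda>R$ lies in $R^{-1}$ times a fixed bounded set. The value of $q$ on it tends to zero. ∎

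**Corollary 14.** *The space $X^b$ is bornological. If $\Gamma$ is closed, $X^b$ is the bornologification of the normal topology. In that case a bounded seminorm $q$ is continuous for the normal topology if and only if $q(\psi_z)$ is a strict weight on every $Z_K$.*

*Proof.* Put $w=\lambda^\ell q(\psi_z)$. Inequality (12) gives $q\le p+C\|\cdot\|_{w,\chi}$, so $X^b$ is bornological. By Proposition 11(a), the two topologies have the same bounded sets.

Suppose that $\Gamma$ is closed and $w$ is strict. Let $V$ be a compact neighbourhood of $\overline{\Sigma_{\mathcal G}(w)}$ in $K\times\mathbb B$ that is disjoint from $\Gamma$. The supremum of $w|T(\chi u)|$ over $\dot z\in V$ is at most some $\|u\|_{h,V,\chi}$. Outside $V$, the function $g(\lambda)w$ is bounded for every $g\in\mathcal G$. By (3), the remaining supremum is a seminorm $p$. Hence $q$ is continuous for the normal topology.

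Conversely, if $q\le p+\|\cdot\|_{h,V,\chi}$, then (3) and (6) give $\Sigma_{\mathcal G}(q(\psi_z))\subset V$. ∎

**Corollary 15.** *The polynomials are dense in $X^b$.*

*Proof.* A given continuous seminorm is dominated by a continuous seminorm of $X^b(U)$, for some $U\Subset\Omega$. Let $\chi$ be a cutoff for $\overline U$. The function $u_R=S(1_{\lambda\le R}T(\chi u))$ is entire, and on $U$ we have
$$R(u-u_R)=S(R\,1_{\lambda>R}T(\chi u)).$$
This family is bounded in $X(U)$: use Proposition 11(c) for $x\in U$ and Lemma 8 for $x\notin U$. Thus the entire functions are dense. By Proposition 11(d), so are the polynomials. ∎

Suppose that $\mathcal R$ is non-quasianalytic, in the sense that $|\hat\phi(\eta)|\le a(|\eta|)$ for a rate $a$ and some $\phi\in\mathcal D(\mathbb R^n)$ of integral $1$. Then the compactly supported functions of class $\mathcal R$ are dense as well. Indeed, let $f$ be entire and $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$. The function $\phi_\varepsilon*(\chi f)$ is of class $\mathcal R$ by (9). For small $\varepsilon$ it agrees on $U$ with $\phi_\varepsilon*f$, which tends to $f$ in $\mathcal O(\mathbb C^n)$. This is the density property behind the normality statement of [8].

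## 4. The dual of $\mathcal D'_{\Gamma,\mathcal R}$

We now identify the duals for both topologies, and show that the normal topology is determined by its dual.

### 4.1 Duality pairing

An *analytic functional carried by* a compact set $K_0\subset\Omega$ is a linear form $v$ on $\mathcal O(\mathbb C^n)$ such that $|v(f)|\le C_W\sup_W|f|$ for every complex neighbourhood $W$ of $K_0$ [13, §9.1]. The transform $Tv$ is then defined.

Let $\mathcal E'_{\mathcal R}(\Omega)$ be the space of such functionals for which $Tv$ is dominated on every $Z_K$ by $h(\lambda)$ for some $h\in\mathcal H$. For the analytic class this condition is automatic, by (1). Put
$$\mathrm{DWF}_*(v)=\bigcup_K\Sigma_{\mathcal G}(Tv|_{Z_K}),\qquad\mathrm{WF}_*(v)=\overline{\mathrm{DWF}_*(v)}.$$

**Proposition 16.** *Restriction to entire functions identifies $(X^b)'$ with $\{v\in\mathcal E'_{\mathcal R}(\Omega):\mathrm{DWF}_*(v)\subset\Lambda\}$. The pairing is*
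$$\langle u,v\rangle=\int T(\chi u)(x,\xi)\,Tv(x,-\xi)\,dm,\tag{13}$$
*where $\chi$ is a cutoff for a carrier of $v$. The space $\mathcal D_*(\Omega)$ is strongly dense in $(X^b)'$. If $\Gamma$ is closed, the dual for the normal topology is $\mathcal E'_{\Lambda,\mathcal R}$.*

*Proof.* We have $v(\psi_z)=Tv(x,-\xi)$. The conditions $v\in\mathcal E'_{\mathcal R}(\Omega)$ and $\mathrm{DWF}_*(v)\subset\Lambda$ on an analytic functional thus say that $|v(\psi_z)|$ is a weight on every $Z_K$. The condition $\mathrm{WF}_*(v)\subset\Lambda$ says that these weights are strict.

Let $v\in(X^b)'$. Then $|v|$ is dominated by a continuous seminorm of some $X^b(U)$ with $U\Subset\Omega$. By Proposition 11(d), its restriction to entire functions is carried by $\overline U$. By Theorem 13, $|v(\psi_z)|$ is a weight. By Corollary 15, the restriction determines $v$.

Conversely, let $v$ be carried by $K_0$ and satisfy the weight condition. Choose an open set $U\supset K_0$ such that $\chi$ is a cutoff for $\overline U$. For $x\notin U$, (7) gives $|v(\psi_z)|\le Ce^{-c\lambda(1+|x|^2)}$. The integral (13) is therefore bounded by $p(u)+C\|u\|_{w,\chi}$, where $w=\lambda^\ell|v(\psi_z)|$ on $Z_{\overline U}$. It defines an element of $(X^b)'$.

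We check that this element extends $v$. If $f$ is entire, then $T(\chi f)=O(e^{-c\lambda})$ over $\overline U$. By (1) and (7), the entire functions $S(1_{\lambda\le R}T(\chi f))$ converge locally uniformly on $\{s+it\in\widetilde U:3|t|<c\}$. By Lemma 7 their limit is $f$. Applying $v$ shows that (13) equals $v(f)$.

If (13) is restricted to $\lambda\le R$, we obtain the pairing of $u$ with the product of $\chi$ and an entire function. This product belongs to $\mathcal D_*(\Omega)$. By Proposition 11(a) and Lemma 10(a), the omitted part tends to zero uniformly on bounded subsets of $X$. This proves density.

The last assertion is Corollary 14 applied to $q=|v|$. ∎

### 4.2 The Mackey topology

**Proposition 17.** *For closed $\Gamma$, the normal topology is the Mackey topology of the pairing with $\mathcal E'_{\Lambda,\mathcal R}$.*

*Proof.* Let $D\subset\mathcal E'_{\Lambda,\mathcal R}$ be weakly compact and absolutely convex. It is the unit ball of a Banach space $E_D$. By the uniform boundedness principle on $E_D$, the seminorm $q(u)=\sup_{v\in D}|\langle u,v\rangle|$ is bounded.

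Fix $K$, and put $N_j=\{z\in Z_K:\operatorname{dist}(\dot z,\Gamma)\le1/j\}$. Let $M_j$ be the set of $v\in E_D$ such that $g(\lambda)v(\psi_z)$ is bounded on $N_j$ for every $g\in\mathcal G$. Each $v\in E_D$ defines a strict weight, so the sets $M_j$ cover $E_D$. One of them is not meagre.

For that $j$ and every $g\in\mathcal G$, the uniform boundedness principle shows that $g(\lambda)q(\psi_z)$ is bounded on $N_j$. Thus $q(\psi_z)$ is strict, and Corollary 14 applies. ∎

## 5. Nuclearity

We use Pietsch's criterion [16, §4.1]. A locally convex space is nuclear if and only if each continuous seminorm is dominated by $u\mapsto\int|v_\alpha(u)|\,d\nu(\alpha)$, for some finite positive measure $\nu$ and some equicontinuous, weakly measurable family of linear forms $v_\alpha$.

**Proposition 18.** *The space $X^b$ and its strong dual are nuclear. For closed $\Gamma$, the same holds for the normal topology.*

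*Proof.* Let $q$ be continuous for the topology under consideration. The term $p$ in (12) satisfies the criterion because $\mathcal D'_*(\Omega)$ is nuclear. The other term is $\int_{Z_K}|v_z(u)|\lambda^{-\ell}dm$, where
$$v_z(u)=\lambda^\ell q(\psi_z)\,T(\chi u)(z).$$
The measure $\lambda^{-\ell}dm$ is finite on $Z_K$. The family $v_z$ is equicontinuous by the proof of Corollary 14. Hence the space is nuclear.

For the dual, let $A\subset X$ be bounded and use (11) with $R=1$. For $v\in(X^b)'$ we obtain
$$\sup_{u\in A}|v(u)|\le\sup_{u\in A}|v(f_1(u))|+\int_{Y_1\cup Y}|v(\lambda^\ell F(z)\psi_z)|\,\lambda^{-\ell}dm.$$
The first term comes from a continuous seminorm on the strong dual of $\mathcal O(\widetilde\Omega)$, which is nuclear. In the second term the measure is finite and the functions $\lambda^\ell F(z)\psi_z$ form a bounded subset of $X$. Evaluations at these functions are thus equicontinuous on the strong dual, and the criterion applies.

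The strong dual for the normal topology is a topological subspace of $(X^b)'$, since the bounded sets are the same. It is therefore nuclear too. ∎

## 6. Functional properties of $\mathcal D'_{\Gamma,\mathcal R}$ and $\mathcal E'_{\Lambda,\mathcal R}$

We can now prove the statements of the introduction.

### 6.1 General functional properties

We use the following standard facts [15, 16]. A complete nuclear space is semi-Montel, hence semi-reflexive. Its strong dual is ultrabornological, by Schwartz's theorem on complete Schwartz spaces. A complete bornological space is ultrabornological, and ultrabornological spaces are barrelled. The strong dual of a bornological space is complete.

*Proof of Theorems 1 and 3.* Completeness is Proposition 11 and nuclearity is Proposition 18. Corollaries 14 and 15 give the bornologification and the density of polynomials. Propositions 16 and 17 give the duals and the Mackey property.

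For closed $\Gamma$, the space $\mathcal E'_{\Lambda,\mathcal R}$ is a topological subspace of the complete space $(X^b)'$. It is dense because it contains $\mathcal D_*(\Omega)$, so $(X^b)'$ is its completion. The equality $\mathrm{DWF}_{\mathcal R}=\mathrm{WF}_{\mathcal R}$ for Roumieu classes was shown in section 2.3. The remaining assertions follow from the facts above. ∎

For $\mathcal D'_*=\mathcal D'$, $\mathcal R=\mathcal R_L$ and $\Gamma=\emptyset$, the space $X$ is Hörmander's class $C^L(\Omega)$ [13, Theorem 8.4.5]. Its usual topology is a countable projective limit of countable inductive limits of Banach spaces. The argument of Proposition 11(d) shows that this topology is finer than that of $X^b$, and De Wilde's open mapping theorem then shows that they agree. In this case we recover the bornologicity results of [9, 14].

### 6.2 Bounded sets

*Proof of Proposition 4.* The first assertion is Mackey's theorem on weakly bounded sets. Closed bounded sets are compact because the space is semi-Montel.

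The countably many forms $u\mapsto T(\chi_ku)(z)$, with $z$ rational, separate points by Lemma 7. They define a metrizable topology, which agrees with the normal topology on each compact set.

In either convergence test the sequence is bounded, hence relatively compact, and it has at most one cluster point. It therefore converges. ∎

### 6.3 Completeness properties of $\mathcal E'_{\Lambda,\mathcal R}$

*Proof of Theorem 2.* Condition 2 implies 3 and 4 by the facts recalled in section 6.1. Condition 4 implies 5, and 3 implies 5 by the Banach–Steinhaus theorem. It remains to prove that 1 implies 2 and that 5 implies 1.

**Step 1: the bornological cases.** By Corollary 14, it suffices to show that every weight $w$ is strict. If $\Gamma$ is open in $\Omega\times S^{n-1}$, the closure of $\Sigma_{\mathcal G}(w)$ remains disjoint from it. If the ambient space is of Roumieu type, $\Sigma_{\mathcal G}(w)$ is already closed.

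**Step 2: construction of a Cauchy sequence.** Suppose that the ambient space is of Beurling type and that $\Gamma$ is not open. As in the counterexample of [8], we add up weaker and weaker singularities at points approaching the cone.

Choose points $(x_j,\theta_j)\notin\Gamma$ converging to $(x_0,\theta_0)\in\Gamma$. Let $K$ be a compact subset of $\Omega$ containing all the $x_j$, and let $\chi$ be a cutoff for $K$. Let $k$ run over the integers $k\ge k_0\ge1$, where $\omega(4^k)\ge k$ for all such $k$. Choose a sequence $j(k)$ of positive integers that takes every value infinitely often. Put
$$z_k=(x_{j(k)},4^k\theta_{j(k)}),\qquad c_k=e^{-j(k)\omega(4^k)},\qquad v_J(u)=\sum_{k:\,j(k)\le J}c_k\,T(\chi u)(z_k).$$
We have $c_k\le e^{-k}$. Hence $|v_J|\le C\|\cdot\|_{1,V,\chi}$ with $V=\{(x_j,\theta_j):1\le j\le J\}$, and $v_J\in\mathcal E'_{\Lambda,\mathcal R}$.

On a bounded subset of $X$, (3) and Lemma 6(b) give $|T(\chi u)|\le Ce^{r\omega(\lambda)}$ for some $r$. For $J'>J>r$, it follows that
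$$|v_{J'}(u)-v_J(u)|\le C\sum_ke^{-(J-r)k},$$
which tends to zero as $J\to\infty$. Thus $v_J$ is strongly Cauchy. Let $v\in(X^b)'$ be its limit.

**Step 3: the wavefront set of the limit.** Distinct points $z_k$ are never $\delta$-close, since the ratio of their frequencies is at least $4$. By (5) and (6),
$$|v(\psi_{z_k})|=c_k(\pi4^{-k})^{n/2}+O(e^{-c4^k}).$$
Fix $j$ and put $g(t)=t^ne^{j\omega(t)}$. This function belongs to $\mathcal G$, and $g(4^k)|v(\psi_{z_k})|\to\infty$ along the indices with $j(k)=j$. Hence $(x_j,-\theta_j)\in\mathrm{DWF}_*(v)$ for every $j\geq 1$.

It follows that $(x_0,-\theta_0)\in\mathrm{WF}_*(v)$. This point is not in $\Lambda$, so $v\notin\mathcal E'_{\Lambda,\mathcal R}$ and condition 5 fails. ∎

### 6.4 Analytic maps and manifolds

In this subsection $\mathcal D'_*=\mathcal D'$ and $\mathcal R=\mathcal R_L$. Cones are closed, and we write $X_\Gamma$ for $\mathcal D'_{\Gamma,\mathcal R}$ with its normal topology.

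Let $\Phi:\Omega'\to\Omega$ be real analytic, and suppose that ${}^t\Phi'(x)\eta\ne0$ whenever $(\Phi(x),\eta)\in\Gamma$. We use two known results. First, $\mathrm{WF}_L(\Phi^*u)\subset\Phi^*\mathrm{WF}_L(u)$ for $u\in X_\Gamma$ [13, Theorem 8.5.1]. Second, $\Phi^*:\mathcal D'_\Gamma\to\mathcal D'_{\Phi^*\Gamma}$ is continuous for the normal topologies of the smooth class [3].

**Proposition 19.** *Under this hypothesis, $\Phi^*:X_\Gamma(\Omega)\to X_{\Phi^*\Gamma}(\Omega')$ is continuous.*

*Proof.* The seminorms $p$ are covered by [3]. Consider $q(u)=\|\Phi^*u\|_{h,V,\chi}$, and choose an open set $U\Subset\Omega'$ containing $\operatorname{supp}\chi$.

Consider the points $(\Phi(x),\eta)$, with $x\in\overline U$ and $|\eta|=1$, for which ${}^t\Phi'(x)\eta$ is zero or defines a direction in $V$ over $x$. They form a compact set disjoint from $\Gamma$. Choose a closed neighbourhood $\Gamma_1$ of $\Gamma$ that is also disjoint from it.

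By the two quoted results, applied to $\Phi|_U$, the seminorm $q$ is finite and lower semicontinuous on $X_{\Gamma_1}$. This space is complete, so $q$ is bounded on it. By Theorem 13, $q(\psi_z)$ is a weight for $\Gamma_1$, hence a strict weight for $\Gamma$. Corollary 14 shows that $q$ is continuous on $X_\Gamma$. ∎

The normal topology is local, and by Proposition 19 it is invariant under analytic changes of coordinates. On a second countable real analytic manifold $M$, we can therefore give $X_\Gamma(M)$ the initial topology for the restrictions to charts.

**Corollary 20.** *The space $X_\Gamma(M)$ is a complete, nuclear, semi-Montel Mackey space in which the analytic functions are dense. Its strong dual is nuclear and ultrabornological. If $M$ is connected and $\dim M\ge2$, then $X_\Gamma(M)$ is barrelled if and only if $\Gamma$ is empty or contains every nonzero covector.*

*Proof.* By Grauert's theorem [11], there is a closed analytic embedding $i$ of $M$ in a Euclidean space. A tubular neighbourhood $\Omega$ carries an analytic submersion $r:\Omega\to M$ with $r\circ i=\mathrm{id}$.

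By Proposition 19, the maps $r^*$ and $i^*$ exhibit $X_\Gamma(M)$ as a complemented subspace of $X_{r^*\Gamma}(\Omega)$. The first two assertions follow from Theorem 1. For $\Gamma=\emptyset$, barrelledness follows from Theorem 2. For the full cone, the space is $\mathcal D'(M)$.

Any other cone fails to be open, because the cosphere bundle is connected. Carry out the construction of section 6.3 in a chart. Since $\sum c_k<\infty$, the limit $v$ is a compactly supported distribution, and $(x_0,-\theta_0)\in\mathrm{WF}(v)$.

If $X_\Gamma(M)$ were barrelled, $v\circ i^*$ would be continuous on $X_{r^*\Gamma}(\Omega)$. By Proposition 16, $\mathrm{WF}(i_*v)$ would then be disjoint from $-r^*\Gamma$. But in adapted coordinates $i_*v=v\otimes\delta$, whose wavefront set contains every covector that restricts to $(x_0,-\theta_0)$. One of these covectors belongs to $-r^*\Gamma$, a contradiction. ∎

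## 7. Conclusion

The completeness, nuclearity and duality theory of $\mathcal D'_\Gamma$ holds throughout the range from smooth to analytic regularity, with the same tests for boundedness and convergence. Whether the space is barrelled depends only on the cone and the ambient space. The incompleteness of the dual disappears, for every closed cone, when distributions are replaced by Roumieu ultradistributions.

Two limits should be noted. Hyperfunctions occur here in the dual but not as the ambient space, since on an open set they carry no natural Hausdorff topology. The results on pull-backs and manifolds are proved for ordinary distributions and the classes $C^L$, which include the analytic class used in quantum field theory.
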